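\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Self-similar crack-tip fields of power-law materials:\\ existence and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[
\operatorname{div}\sigma=0,\qquad e(u)=\Phi'(\sigma)
\]
in a plane with a traction-free crack, where $\Phi$ is the von Mises potential of degree $n+1>2$, in plane strain or plane stress. For every $n>1$ we prove the existence of the singular fields of Hutchinson, Rice and Rosengren,
\[
u=r^{1/(n+1)}U(\theta),\qquad \sigma=r^{-1/(n+1)}\Sigma(\theta),
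\]
in mode I and in mode II. No other singular exponent is compatible with locally finite energy. We also prove that these fields are finite in number, up to multiples. Thus the one-parameter family of mixed-mode fields found numerically in the 1970s is not a family of exact solutions, for any $n>1$. When $n$ is close to $1$ there are exactly two fields, one of each pure mode.
\end{abstract}

\section{Introduction and main results}

This article deals with a plane body made of a power-law material and cut along the half-line $\Gamma=(-\infty,0]\times\{0\}$. The displacement $u$ and the symmetric stress tensor $\sigma$ satisfy
\begin{equation}
\operatorname{div}\sigma=0,\quad e(u)=\Phi'(\sigma)\quad\text{in }\mathbb{R}^2\setminus\Gamma,\qquad \sigma e_2=0\quad\text{on both faces of }\Gamma, \tag{\textbf{E}}
\end{equation}
where $e(u)=(\nabla u+\nabla u^T)/2$ and
\begin{equation}
\Phi(\sigma)=\frac{2}{n+1}\rho^{n+1},\qquad \rho^2=\frac{(\sigma_{11}-\sigma_{22})^2}{4}+\sigma_{12}^2+\kappa\frac{(\sigma_{11}+\sigma_{22})^2}{4}. \label{pot}
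\end{equation}
Up to a constant factor this is the von Mises law with hardening exponent $n$, in \textit{plane strain} for $\kappa=0$ and in \textit{plane stress} for $\kappa=1/3$. Unless otherwise stated,
\[
n>1,\qquad \kappa\in\{0,1/3\},\qquad q=n+1,\qquad p=q/n.
\]

With a solution $(u,\sigma)$ come its \textit{multiples} $(|\lambda|^{n-1}\lambda u,\lambda\sigma)$, $\lambda\neq0$. The system is also invariant under dilations, which leads to the separable solutions
\begin{equation}
u=r^sU(\theta),\qquad \sigma=r^{-a}\Sigma(\theta),\qquad s=1-na,\qquad \theta\in(-\pi,\pi). \label{sep}
\end{equation}
We only ask that $U\in W^{1,p}$, $\Sigma\in L^q$, and that the equations hold in the sense of distributions. Such a solution is called \textit{singular} if $\Sigma\not\equiv0$ and $0<a<2/q$: the stress is unbounded at the tip and the energy is locally finite. It is of \textit{mode I} if it is invariant under reflection in the $x_1$-axis, of \textit{mode II} if this reflection changes its sign, and \textit{mixed} otherwise.

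In 1968 Hutchinson \cite{Hu} and Rice and Rosengren \cite{RiRo} obtained the value
\begin{equation}
s=a=\frac{1}{n+1}, \label{hrr}
\end{equation}
which is forced as soon as Rice's integral $J$ of \cite{Ri} is not zero. The singular solutions with this exponent are the \textit{HRR fields}, on which nonlinear fracture mechanics is built. Their profiles solve a nonlinear boundary value problem of fourth order. It was integrated numerically in \cite{Hu,RiRo}, and has since been studied numerically and by formal expansions, see \cite{St,StYa}. We know of no earlier proof that it has a solution for $n\neq1$. The rigorous theory gives fractional Sobolev estimates for the stress, see Knees \cite{Kn}, which bound the singularity from above.

For combined loads, Shih \cite{Sh} in plane strain, and Hutchinson and Shih \cite{HuSh} in plane stress, computed a one-parameter family of mixed HRR fields. It is indexed by the mixity parameter
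\begin{equation}
\frac{2}{\pi}\arctan\left|\frac{\Sigma_{\theta\theta}(0)}{\Sigma_{r\theta}(0)}\right|\in[0,1]. \label{mix}
\end{equation}
Later computations of Loghin and Joseph \cite{LoJo1,LoJo2} indicated that asymptotics of a different form occur, in particular near mode I.

We prove that the pure fields exist for every $n>1$, and that the one-parameter family exists for none.

\subsection{Explicit solutions}

We write the stress profile in the polar frame by means of
\begin{equation}
P=\frac{\Sigma_{rr}+\Sigma_{\theta\theta}}{2},\qquad S=S_1+iS_2=\frac{\Sigma_{rr}-\Sigma_{\theta\theta}}{2}+i\Sigma_{r\theta},\qquad\text{so that }\rho^2=|S|^2+\kappa P^2. \label{PS}
\end{equation}

\noindent\textbf{The case $a=0$.} A uniform tension parallel to the crack solves (\textbf{E}) for any $n$. It is not singular.\medskip

\noindent\textbf{The case $n=1$.} The system is linear, and the singular solutions are those of Williams \cite{Wi}. With $\varphi=\theta+\pi$ and $B=B_1+iB_2\in\mathbb{C}\setminus\{0\}$, they are given by
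\begin{equation}
P=4\Re(Be^{i\varphi/2}),\qquad S=Ae^{-3i\varphi/2}+Be^{i\varphi/2},\qquad A=3B_1-iB_2. \label{lin}
\end{equation}
Mode I corresponds to $B_1=0$ and mode II to $B_2=0$. Every value of (\ref{mix}) is attained. Observe that in mode I the whole stress vanishes on the faces.

\subsection{Main results}

Our first result justifies (\ref{hrr}) without any assumption on $J$.

\begin{theorem}
\label{T1}Every singular separable solution of (\textbf{E}) satisfies (\ref{hrr}). Its stress profile is continuous, and $J>0$.
\end{theorem}

The second one solves the existence problem.

\begin{theorem}
\label{T2}For every $n>1$, in plane strain and in plane stress, there exist an HRR field of \textbf{mode I} and an HRR field of \textbf{mode II}. The first one can be chosen so that $\sigma_{22}>0$ ahead of the tip and the crack is open.
\end{theorem}

Next we turn to the mixed fields. Here the nonlinear problem departs from the linear one.

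\begin{theorem}
\label{T3}Let $n>1$, in plane strain or in plane stress.\medskip

\noindent(1) For every HRR field, $|\Sigma_{rr}(\pi)|=|\Sigma_{rr}(-\pi)|\neq0$.\medskip

\noindent(2) Up to multiples, there are only \textbf{finitely many} HRR fields. In particular the parameter (\ref{mix}) takes only finitely many values.
\end{theorem}

\begin{theorem}
\label{T4}There exists $n_0>1$ such that for $1<n<n_0$, in plane strain and in plane stress, there are \textbf{exactly two} HRR fields up to multiples: one of mode I and one of mode II.
\end{theorem}

The proofs are given in Sections \ref{tran}, \ref{exis}, \ref{fini} and \ref{near}, respectively. Remark \ref{small} shows that the obstruction to mixed fields can be very small, which may explain the computations. We do not prove that the count of Theorem \ref{T4} persists for all $n$, nor that general weak solutions converge to an HRR field at the tip.

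\section{Formulation as a dynamical system}

\subsection{The angular equations}

Let $U_1,U_2$ be the polar components of $U$, and set
\[
R=\Sigma_{rr},\qquad t=(t_1,t_2)=(\Sigma_{r\theta},\Sigma_{\theta\theta}).
\]
We regard $\Phi$ as a function of $(R,t_1,t_2)$. With $\eta=\rho^{n-1}$,
\begin{equation}
\Phi_R=\eta(\kappa P+S_1),\qquad \Phi_{t_1}=2\eta t_1,\qquad \Phi_{t_2}=\eta(\kappa P-S_1). \label{der}
\end{equation}
For the functions (\ref{sep}), system (\textbf{E}) becomes
\begin{gather}
sU_1=\Phi_R,\qquad U_1'-(1-s)U_2=\Phi_{t_1},\qquad U_2'+U_1=\Phi_{t_2}, \label{con}\\
t_1'=t_2-(1-a)R,\qquad t_2'=-(2-a)t_1,\qquad t(\pm\pi)=0. \label{equ}
\end{gather}
To eliminate $R$ we introduce the partial Legendre transform
\[
H(v_1,t_1,t_2)=\max_{R\in\mathbb{R}}\left(v_1R-\Phi(R,t_1,t_2)\right),
\]
and denote its three partial derivatives by $H_0,H_1,H_2$. Since $\Phi$ is $C^1$, and strictly convex and superlinear in $R$, the maximum is attained at a unique point, which depends continuously on $(v_1,t)$. Hence $H\in C^1$, and
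\[
v_1=\Phi_R\iff R=H_0,\qquad\text{in which case}\quad H_1=-\Phi_{t_1},\quad H_2=-\Phi_{t_2}.
\]
Moreover $H$ is even, it is even in $t_1$ alone, and
\begin{equation}
H(\lambda^nv_1,\lambda t)=\lambda^qH(v_1,t)\quad(\lambda>0),\qquad H(v_1,0)=c|v_1|^p,\quad c>0. \label{hom}
\end{equation}

Set $\omega=(v_1,t_1)$ if $\kappa=0$, and $\omega=(v_1,t_1,t_2)$ if $\kappa=1/3$. In the first case $H-v_1t_2$ depends only on $\omega$. In both cases $\rho=0$ if and only if $\omega=0$. Since $\Phi_{RR}>0$ where $\rho>0$, the function $H$ is real analytic for $\omega\neq0$, jointly with respect to $n$.

\begin{lemma}
\label{reg}For any separable solution, $\Sigma\in C^0([-\pi,\pi])$, $t\in C^1([-\pi,\pi])$ and $U\in C^{1,1}([-\pi,\pi])$.
\end{lemma}

\begin{proof}
From (\ref{equ}), $t\in W^{1,q}$. Thus $R=H_0(sU_1,t)$ is continuous, and $U,t\in C^1$. Under the scaling (\ref{hom}), the first derivatives of $H_1$ and $H_2$ have degree $0$ or $n-1$, so they are bounded near $\omega=0$. Hence $H_1,H_2$ are locally Lipschitz, and so is $U'$ by (\ref{con}).
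\end{proof}

\subsection{System (\textbf{S}) and its first integrals}

Assume (\ref{hrr}), so that $0<s<1/2$, and put $v=s(U_1,U_2)$. Then $w=(v,t)\in\mathbb{R}^4$ solves the autonomous system
\begin{equation}
\left.
\begin{array}{ll}
v_1'=(1-s)v_2-sH_1,\qquad & t_1'=t_2-(1-s)H_0,\\[4pt]
v_2'=-v_1-sH_2, & t_2'=-(2-s)t_1.
\end{array}
\right\} \tag{\textbf{S}}
\end{equation}
The HRR fields are the nontrivial solutions with $t(\pm\pi)=0$. The vector field is continuous, and analytic outside the subspace $\mathcal{D}=\{\omega=0\}$. It is not Lipschitz near $\mathcal{D}$, and we never assume uniqueness there.

\begin{remark}
\label{glob}The function $\mathcal{N}=|v|^p+|t|^q$ is $C^1$, and by homogeneity $|\mathcal{N}'|\le C\mathcal{N}$ along any solution. So the solutions are global, and a nontrivial one never vanishes. By Ascoli's theorem, those with data in a compact set form a compact subset of $C^0([-\pi,\pi])$.

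If $w$ is a solution, so are $-w$ and the mirror image
\[
w^*(\theta)=(v_1,-v_2,-t_1,t_2)(-\theta).
\]
Mode I means $w^*=w$, and mode II means $w^*=-w$.
\end{remark}

The next lemma is the form taken on separable solutions by the two conservation laws attached to translations, see \cite{Ri,BuRi}.

\begin{lemma}
\label{int}Along any solution of (\textbf{S}), the functions
\[
K=v_1t_1+v_2t_2,\qquad G=H+v_2t_1
\]
satisfy $K'=-G$ and $G'=K$. In particular, if $t(\pi)=0$, then
\begin{equation}
K=G_\pi\sin\theta,\qquad G=-G_\pi\cos\theta,\qquad G_\pi=c|v_1(\pi)|^p. \label{KG}
\end{equation}
\end{lemma}

\begin{proof}
Euler's relation for (\ref{hom}) reads $(1-s)v_1H_0+s(t_1H_1+t_2H_2)=H$. Inserted in the derivative of $K$, it gives $K'=-H-v_2t_1$. A direct computation also gives
\[
G'=-(H_0-t_2)H_1-2t_1H_2-v_1t_1+v_2t_2.
\]
From (\ref{der}), $(R-t_2)\Phi_{t_1}=2t_1(\Phi_R-\Phi_{t_2})$, that is $-(H_0-t_2)H_1=2t_1(v_1+H_2)$. Therefore $G'=K$.
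\end{proof}

For an HRR field we have $G(-\pi)=G(\pi)$, hence
\begin{equation}
v_1(-\pi)=\pm v_1(\pi). \label{par}
\end{equation}

\section{Translations along the crack\label{tran}}

We compare a solution with its translates $f^h(x)=f(x_1+h,x_2)$, $h>0$. This is the method of one-sided difference quotients used by Savar\'{e} \cite{Sa} and Knees \cite{Kn}. Write $e=e(u)$, let $W=\sigma:e-\Phi(\sigma)$ be the energy density, and set
\begin{equation}
\mathcal{B}_h=W^h-W-\sigma:(e^h-e)=\Phi(\sigma)-\Phi(\sigma^h)-\Phi'(\sigma^h):(\sigma-\sigma^h). \label{breg}
\end{equation}
By convexity,
\begin{equation}
0\le\mathcal{B}_h\le(\sigma^h-\sigma):(e^h-e), \label{mono}
\end{equation}
and $\mathcal{B}_h=0$ implies $e^h=e$.

\begin{remark}
\label{nonz}Let $a>0$. If $\mathcal{B}_1\equiv0$ in the upper or the lower half-plane, then $\sigma\equiv0$ there. Indeed $e$ is periodic in $x_1$ and tends to $0$ at infinity, so $e\equiv0$ and $\rho\equiv0$. Then $\sigma$ is a scalar multiple of the identity with zero divergence. It is constant, hence zero.
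\end{remark}

\subsection{The exponent}

\begin{proof}[Proof of Theorem \ref{T1}]
Continuity comes from Lemma \ref{reg}. Let $b=2-qa=1-a+s\in(0,2)$; we have to show that $b=1$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $0<h<1/2$,
\begin{equation}
I(h):=\int\chi\mathcal{B}_h\,dx=\int(\chi^{-h}-\chi)W\,dx+\int\sigma\nabla\chi\cdot(u^h-u)\,dx. \label{Ih}
\end{equation}
In this integration by parts the faces contribute nothing. The circles of radius $\epsilon$ about $0$ and $-he_1$ contribute $O(\epsilon^{1-a}+\epsilon^b+\epsilon^{1+s})$, which tends to $0$. By Lemma \ref{reg}, $u^h-u=h\partial_1u+O(h^2)$ on the support of $\nabla\chi$. Hence
\begin{equation}
I(h)=Jh+O(h^2),\qquad J=\int\left(\sigma\nabla\chi\cdot\partial_1u-W\partial_1\chi\right)dx, \label{J}
\end{equation}
and $J$ is Rice's integral in its domain form. On the other hand, by scaling and Remark \ref{nonz}, there is $C_0>0$ such that for small $h$
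\begin{equation}
I(h)=h^b\int\chi(hx)\mathcal{B}_1(x)\,dx\ge C_0h^b. \label{low}
\end{equation}
Since $b<2$, we deduce that $J>0$ and $b\ge1$.

At infinity $\sigma^1-\sigma=o(|x|^{-a})$ and $e^1-e=O(|x|^{s-2})$, so $\mathcal{B}_1=o(|x|^{b-3})$ by (\ref{mono}). If $b>1$, the integral in (\ref{low}) is $o(h^{1-b})$. Then $I(h)=o(h)$, which contradicts $J>0$.
\end{proof}

\subsection{A sign property}

From now on (\ref{hrr}) holds. The following inequality is a nonlinear version of Irwin's crack closure formula \cite{Ir}. It requires only one traction-free face.

\begin{proposition}
\label{sign}Let $w$ be a nontrivial solution of (\textbf{S}) on $[0,\pi]$ with $t(\pi)=0$. Then
\[
v(0)\cdot t(0)=0,\qquad v(\pi)\cdot t(0)<0.
\]
\end{proposition}

\begin{proof}
The equality is $K(0)=0$, from (\ref{KG}). Let $(u,\sigma)$ be the associated solution in the upper half-plane. We integrate $(\sigma^1-\sigma):(e^1-e)$ by parts on the half-disc of radius $L$. As above, the points $0$ and $-e_1$ contribute nothing. The term on the half-circle is $L\cdot O(L^{s-1})\cdot o(L^{-s})=o(1)$.

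On the axis the integrand is $-(u^1-u)\cdot(\sigma^1-\sigma)e_2$. It vanishes for $x_1<-1$ because $t(\pi)=0$, and for $x_1>0$ because $v(0)\cdot t(0)=0$. For $-1<x_1<0$ we have, in Cartesian components,
\[
\sigma e_2=0,\qquad \sigma^1e_2=(1+x_1)^{-s}t(0),\qquad su^1=(1+x_1)^sv(0),\qquad su=-|x_1|^sv(\pi).
\]
Letting $L\to\infty$, we obtain
\[
s\int_{\{x_2>0\}}(\sigma^1-\sigma):(e^1-e)\,dx=-v(\pi)\cdot t(0)\int_0^1y^s(1-y)^{-s}dy.
\]
The left-hand side is nonnegative. If it were zero, then $\sigma\equiv0$ by (\ref{mono}) and Remark \ref{nonz}. Then $t\equiv0$ and $v_1\equiv0$, and $v_2\equiv0$ from (\textbf{S}), which is excluded.
\end{proof}

\section{Existence of the pure modes\label{exis}}

We shoot from the upper face. Up to multiples there is one free parameter, while each symmetry imposes two conditions at $\theta=0$. Proposition \ref{sign} reduces them to one.

We use Kneser's theorem \cite[Chapter II, Theorem 4.1]{Ha}: for a bounded continuous vector field, the values at a given time of all the solutions with a given initial datum form a compact connected set. It applies to (\textbf{S}) after a truncation, thanks to Remark \ref{glob}.

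\begin{proof}[Proof of Theorem \ref{T2}]
Fix $j\in\{1,2\}$. For $\xi$ on the unit circle, let $I_\xi$ be the set of the values $t_j(0)$, taken over all the solutions with $w(\pi)=(\xi,0)$. It is a compact interval, and $I_{-\xi}=-I_\xi$. The sets $\{\xi:\max I_\xi\ge0\}$ and $\{\xi:\min I_\xi\le0\}$ are closed by Remark \ref{glob}. They cover the circle and are opposite to each other, so they are nonempty and they meet. Hence there is a nontrivial solution with $t(\pi)=0$ and $t_j(0)=0$. By Proposition \ref{sign}, $t(0)\neq0$ and $v(0)\cdot t(0)=0$.\medskip

$\bullet$ If $j=1$, then $t_1(0)=v_2(0)=0$, that is $w(0)=w^*(0)$. Extending $w$ by $w^*$ to $[-\pi,0]$ gives a field of mode I. We may assume $t_2(0)>0$. Then $v_2(\pi)<0$ by Proposition \ref{sign}, which says that the upper face moves upwards.\medskip

$\bullet$ If $j=2$, then $t_2(0)=v_1(0)=0$, that is $w(0)=-w^*(0)$. Extending $w$ by $-w^*$ gives a field of mode II.
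\end{proof}

\section{Finiteness of the set of fields\label{fini}}

In the linear family (\ref{lin}) the stress on the faces vanishes in mode I. The main step is to show that no such field survives for $n>1$.

\begin{proposition}
\label{face}Every HRR field satisfies $v_1(\pi)\neq0$.
\end{proposition}

We argue by contradiction. If $v_1(\pi)=0$, then by (\ref{KG}) and (\ref{par})
\begin{equation}
K\equiv G\equiv0,\qquad w(\pm\pi)\in\mathcal{D}. \label{zero}
\end{equation}
The system then reduces to a scalar equation, and we can estimate the angle between two passages through $\mathcal{D}$.

\subsection{The case $\kappa=0$}

Here (\textbf{S}) reads
\begin{equation}
\begin{array}{ll}
v_1'=(1-s)v_2+2s\eta t_1,\qquad & t_1'=st_2-2(1-s)S_1,\\[4pt]
v_2'=-(1+s)v_1, & t_2'=-(2-s)t_1,
\end{array} \label{strain}
\end{equation}
with $v_1=\eta S_1$ and $H=v_1(t_2+2S_1)-2s\rho^q$.

\begin{proof}[Proof of Proposition \ref{face} for $\kappa=0$]
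At a zero of $\rho$ we have $(v_1,t_1)'=((1-s)v_2,st_2)\neq0$. So these zeros are isolated, and they divide $[-\pi,\pi]$ into finitely many intervals. On the interior $I$ of one of them, write
\[
S=\rho e^{i\psi},\qquad v_2=\rho^n\zeta,\qquad t_2=\rho\nu,\qquad \alpha=\nu\cos\psi,\qquad\beta=\zeta\sin\psi.
\]
Since $w$ never vanishes,
\begin{equation}
|\zeta|+|\nu|\to\infty\quad\text{at both ends of }I. \label{ends}
\end{equation}
Put $C=\cos^2\psi$, $m=s(1-s)<1/4$, and
\[
D=\left(s^2\sin^2\psi+(1-s)^2\cos^2\psi\right)^{1/2}>m.
\]
The relations $G=0$ and $K=0$ give $\alpha+\beta=2(s-C)$ and $\alpha\beta=-C(1-C)$. Hence
\[
\alpha=s-C+\varepsilon D,\qquad \beta=s-C-\varepsilon D,
\]
where $\varepsilon=\pm1$ is constant on $I$. The equations for $v_1=\rho^n\cos\psi$ and $t_1=\rho\sin\psi$ are
\begin{align*}
n\frac{\rho'}{\rho}\cos\psi-\psi'\sin\psi&=(1-s)\zeta+2s\sin\psi,\\
\frac{\rho'}{\rho}\sin\psi+\psi'\cos\psi&=s\nu-2(1-s)\cos\psi.
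\end{align*}
We eliminate $\rho'$, using $ns=1-s$ and $s\sin^2\psi+(1-s)\cos^2\psi=D^2+m$:
\begin{equation}
(D^2+m)\psi'=m(\alpha-\beta)-2D^2=-2D(D-\varepsilon m)<0. \label{psi}
\end{equation}

If $\varepsilon=-1$, then $\alpha=O(C)$ and $\beta=O(1-C)$. So $\nu$ and $\zeta$ are bounded, contrary to (\ref{ends}). Thus $\varepsilon=1$. Now $C=0$ would give $\alpha=2s$, and $C=1$ would give $\beta=-2(1-s)$, against the definitions of $\alpha$ and $\beta$. Hence $\psi$ stays in an open quadrant. By (\ref{ends}) and (\ref{psi}) it crosses the whole quadrant, and
\[
|I|=\frac12\int_0^{\pi/2}\frac{D^2+m}{D(D-m)}\,d\psi.
\]
To estimate this integral, we note that
\[
\frac{D^2+m}{D(D-m)}=1+\frac{m}{D^2-m^2}\left(1+m+D+\frac mD\right)\ge1+\frac{m(1+\sqrt m)^2}{D^2-m^2}.
\]
Also $D^2-m^2=s^3(2-s)\sin^2\psi+(1-s)^3(1+s)\cos^2\psi$, and the product of the two coefficients is $m^3(2+m)$. Therefore
\[
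|I|\ge\frac\pi4\left(1+\frac{(1+\sqrt m)^2}{\sqrt{m(2+m)}}\right)>\pi,
\]
because the fraction is decreasing in $m\in(0,1)$ and equals $3$ at $m=1/4$.

It follows that $I=(-\pi,\pi)$. At the end where $C\to0$, the function $\zeta=\beta/\sin\psi$ is bounded, so $v_2=0$ there. As $v_1=0$ and $t=0$ on the faces, $w$ vanishes at that point, a contradiction.
\end{proof}

We also need to know that the other trajectories avoid $\mathcal{D}$.

\begin{lemma}
\label{avoid}Let $\kappa=0$, and let $w$ solve (\textbf{S}) with $t(\pi)=0$ and $v_1(\pi)\neq0$. Then $w(\theta)\notin\mathcal{D}$ for $0\le\theta\le\pi$.
\end{lemma}

\begin{proof}
On $\mathcal{D}$ we have $G=0$. By (\ref{KG}) the only possible point is $\theta=\pi/2$, where then $v_2t_2=K>0$. We may assume $v_2(\pi/2)>0$ and $t_2(\pi/2)>0$, so that $v_1'(\pi/2)>0$. Let $(\pi/2,\theta_1)$ be the largest subinterval of $(\pi/2,\pi)$ of this form on which $v_1>0$. There $S_1>0$, and (\ref{strain}) gives
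\[
t_2''+k^2t_2=2(1-s)(2-s)S_1>0,\qquad k^2=s(2-s)<1,\qquad t_2'(\pi/2)=0.
\]
By variation of constants, $t_2(\theta_1)\ge t_2(\pi/2)\cos(k(\theta_1-\pi/2))>0$. Hence $\theta_1<\pi$ and $v_1(\theta_1)=0$. At this point (\ref{KG}) yields
\[
v_2t_2=K>0,\qquad v_2t_1-2s\rho^q=G>0.
\]
So $v_2(\theta_1)>0$ and $t_1(\theta_1)>0$. Then $v_1'(\theta_1)>0$, which is incompatible with $v_1>0$ on the left of $\theta_1$.
\end{proof}

\subsection{The case $\kappa=1/3$}

Now $3\rho^2=R^2-Rt_2+t_2^2+3t_1^2$ and $3v_1=\eta(2R-t_2)$. Here and below we set
\begin{equation}
\delta=\frac12-s=\frac{n-1}{2(n+1)}\in\left(0,\frac12\right). \label{del}
\end{equation}

\begin{proof}[Proof of Proposition \ref{face} for $\kappa=1/3$]
Since $G\equiv0$, (\ref{hom}) shows that $w\in\mathcal{D}$ wherever $t=0$. Let $\theta_0\in[-\pi,\pi)$ be such a point. Then $v_2(\theta_0)\neq0$ and
\begin{equation}
(v_1/v_2)'(\theta_0)=1-s. \label{slope}
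\end{equation}
Just after $\theta_0$ we thus have $v_1\neq0$, and also $t_2\neq0$, for otherwise $K=0$ would give $t=0$. Let $\theta_1\le\pi$ be the next zero of $t_2$. We claim that
\begin{equation}
t(\theta_1)=0,\qquad \pi<\theta_1-\theta_0<2\pi. \label{claim}
\end{equation}
Applied twice, starting from $\theta_0=-\pi$, this is a contradiction.

On $(\theta_0,\theta_1)$ put $\tau=t_1/t_2$, $\lambda=R/t_2$ and $y=(1-s)\lambda-\tau^2$. From (\textbf{S}),
\begin{equation}
\tau'=1-(1-s)\lambda+(2-s)\tau^2=1-y+(1-s)\tau^2. \label{ric}
\end{equation}
Moreover $\tau=-v_2/v_1$ near $\theta_0$, so $\tau\to-\infty$ at $\theta_0$. The relation $t_2G-t_1K=0$ reads $v_1(Rt_2-t_1^2)=2s\rho^qt_2$, that is
\[
(2\lambda-1)(\lambda-\tau^2)=2s(\lambda^2-\lambda+1+3\tau^2).
\]
It can be rewritten as
\begin{equation}
(2\lambda-1+6s)(y-y_*)=\frac92s(1-2s)^2>0,\qquad y_*=\frac{s(5-6s)}{2}>0. \label{cub}
\end{equation}
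So the two factors keep a common sign. If it is negative, then $\lambda<1/2$, and (\ref{ric}) gives $(-1/\tau)'\ge2-s$ near $\theta_0$, contrary to (\ref{slope}). Hence it is positive, and $y>y_*$.

Since $\lambda\ge y/(1-s)$, relation (\ref{cub}) implies $2y^2-(1-2s)y\le2s(1-s)$. This means $y^2-\delta y\le1/4-\delta^2$, whence $y\le(1+\delta)/2$. Thus
\[
\frac{1-\delta}{2}+\frac{1+2\delta}{2}\tau^2\le\tau'<1+\tau^2.
\]
As $t_2'=-(2-s)\tau t_2$ and $t_2(\theta_1)=0$, the increasing function $\tau$ tends to $+\infty$ at $\theta_1$. By integration,
\[
\pi<\theta_1-\theta_0\le\frac{2\pi}{\sqrt{1+\delta(1-2\delta)}}<2\pi.
\]
Finally $y>0$ gives $t_1^2<(1-s)Rt_2$, so $t_1(\theta_1)=0$. This proves (\ref{claim}).
\end{proof}

\subsection{Conclusion by analyticity}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) On the faces, $R=H_0(v_1,0)$ is an odd increasing function of $v_1$. The assertion follows from (\ref{par}) and Proposition \ref{face}.\medskip

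(2) No HRR field meets $\mathcal{D}$. For $\kappa=0$ this is Lemma \ref{avoid}, applied to $w$ and $w^*$. For $\kappa=1/3$ it holds because $K=G=0$ on $\mathcal{D}$, while $K^2+G^2=G_\pi^2>0$.

Every field has a unique multiple with $w(\pi)=(1,\zeta,0,0)$. Let $\mathcal{Z}$ be the set of these numbers $\zeta$. It is the image, under the continuous map $w\mapsto v_2(\pi)/v_1(\pi)$, of the compact set of fields with $|v(\pi)|=1$. So $\mathcal{Z}$ is compact.

For $\zeta$ near a point of $\mathcal{Z}$, the solution with data $(1,\zeta,0,0)$ avoids $\mathcal{D}$ on $[-\pi,\pi]$. It is therefore unique and analytic in $\zeta$. Thus each point of $\mathcal{Z}$ corresponds to a single field, and near it $\mathcal{Z}$ is the zero set of the analytic function $\zeta\mapsto|t(-\pi)|^2$. Consequently every accumulation point of $\mathcal{Z}$ is an interior point. The set of accumulation points is then open, closed and bounded in $\mathbb{R}$, hence empty, and $\mathcal{Z}$ is finite.
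\end{proof}

\section{The case $n$ close to $1$\label{near}}

We call a field \textit{even} or \textit{odd} according to the sign in (\ref{par}). Fields of mode I are even, and fields of mode II are odd. We show that for small $\delta$ there is only one field of each kind.

\subsection{Comparison with the linear system}

Write (\textbf{S}) as $w'=Lw+F(w,\delta)$, where $L$ is the linear vector field obtained for $n=1$. We use $\varphi=\theta+\pi\in[0,2\pi]$, the mean value $\langle\cdot\rangle$ on this interval, and the function
\[
Z=v_1+t_2+i(t_1-v_2).
\]
For $n=1$ one has
\[
\Re Z=(1+\kappa)P,\qquad Z'=\frac i2Z,\qquad S'=-\frac{3i}{2}S+P'+\frac i2P.
\]
So the linear solution with $t(-\pi)=0$ is (\ref{lin}), with
\begin{equation}
Z=4(1+\kappa)Be^{i\varphi/2},\qquad 4(1+\kappa)B=v_1(-\pi)-iv_2(-\pi). \label{B}
\end{equation}
It satisfies $w(\pi)=-w(-\pi)$ and $t(0)=-v(\pi)/(1+\kappa)$.

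\begin{lemma}
\label{pert}Fix a compact subset of $\mathbb{R}^4\setminus\{0\}$, and consider the solutions of (\textbf{S}) on $[-\pi,\pi]$ which meet it. The following assertions hold uniformly as $\delta\to0$.\medskip

\noindent(i) If $t(\pi)=\tilde t(\pi)=0$, then $|w-\tilde w|\le C|v(\pi)-\tilde v(\pi)|$ and
\begin{equation}
\left|t(0)-\tilde t(0)+\frac{v(\pi)-\tilde v(\pi)}{1+\kappa}\right|\le C\delta|v(\pi)-\tilde v(\pi)|. \label{lip}
\end{equation}

\noindent(ii) We have $F=\delta F_1+\delta^2F_2+O(\delta^3)$ on bounded sets, with $F_1,F_2$ continuous. Let $w_0$ be the linear solution with $w_0(-\pi)=w(-\pi)$, and let $w_1'=Lw_1+F_1(w_0)$, $w_1(-\pi)=0$. Then
\[
F(w,\delta)=\delta F_1(w_0)+\delta^2\left(F_1'(w_0)w_1+F_2(w_0)\right)+o(\delta^2)\quad\text{in }L^1(-\pi,\pi).
\]
\end{lemma}

\begin{proof}
Each nonlinear term $f$ of (\textbf{S}) depends only on $(\omega,n)$, is analytic for $\omega\neq0$, and satisfies
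\[
f(v_1,t,n)=\lambda^kf(\lambda^{-n}v_1,\lambda^{-1}t,n),\qquad k=1\text{ or }k=n.
\]
Differentiate this identity with $\lambda$ fixed, and then choose $\lambda$ so that the rescaled $\omega$ has norm $1$. For $|\omega|\le1$ we have $|\omega|\le\lambda\le1$, and for $1\le n\le5/4$ we find
\[
|\partial_n^jf|\le C\lambda(1+|\ln\lambda|)^j\quad(j\le3),\qquad |\nabla\partial_nf|\le C\lambda^{1-n}(1+|\ln\lambda|)\le C|\omega|^{-1/2}.
\]
The first bound gives the expansion of $F$. The second one, integrated along a segment, gives on bounded sets
\begin{equation}
\delta^{-1}|F(w,\delta)-F(\tilde w,\delta)|+|F_1(w)-F_1(\tilde w)|\le C|\omega|^{-1/2}|w-\tilde w|. \label{dif}
\end{equation}

The solutions considered stay in a fixed compact subset of $\mathbb{R}^4\setminus\{0\}$, and their derivatives are equicontinuous. Since $Lw\notin\mathcal{D}$ for $w\in\mathcal{D}\setminus\{0\}$, the sum $|\omega|+|\omega'|$ is bounded below. So on every interval of some fixed small length, either $|\omega|$ or the modulus of one component of $\omega'$ is bounded below. Hence, also for $\delta=0$,
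\begin{equation}
\int_{-\pi}^{\pi}|\omega|^{-3/4}d\theta\le C. \label{ome}
\end{equation}
Now (i) follows from (\ref{dif}), (\ref{ome}), Gronwall's lemma and variation of constants.

Variation of constants also gives $w=w_0+O(\delta)$, and then $w=w_0+\delta w_1+o(\delta)$. Thus $\delta^{-1}(F_1(w)-F_1(w_0))-F_1'(w_0)w_1$ tends to $0$ uniformly where $|\omega_0|\ge\epsilon$. It is bounded by $C|\omega_0|^{-1/2}$, whose integral on the remaining set is $O(\epsilon^{1/4})$ by (\ref{ome}). This proves (ii).
\end{proof}

To treat the odd fields, take any solution with $t(-\pi)=0$, define $B$ by the second relation in (\ref{B}), and set
\begin{equation}
\mathcal{M}=\Re\left(Z(\pi)+Z(-\pi)\right)=-2\pi\Re\left\langle e^{-i\varphi/2}\left(Z'-\tfrac i2Z\right)\right\rangle. \label{M}
\end{equation}
For an odd field, $\mathcal{M}=0$.

\begin{proposition}
\label{obs}There are continuous \textbf{positive} functions $g_0,g_1$ on the unit circle such that, uniformly for $|B|=1$,
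\[
\mathcal{M}=\delta B_2\,g_1(B)+o(\delta)\quad\text{if }\kappa=1/3,\qquad
\mathcal{M}=-\delta^2B_2\,g_0(B)+o(\delta^2)\quad\text{if }\kappa=0.
\]
\end{proposition}

In the two proofs $A=3B_1-iB_2$, so that $|A|^2=1+8B_1^2\in[1,9]$.

\subsection{Plane stress: the first order}

\begin{proof}[Proof of Proposition \ref{obs} for $\kappa=1/3$]
From (\textbf{S}) and (\ref{der}),
\[
Z'-\tfrac i2Z=i(\eta-1)\bar S+\delta\left(v_2-(1+2\eta)t_1+i(\Phi_{t_2}-R)\right).
\]
Since $n-1=4\delta+O(\delta^2)$, it follows that
\[
Z'-\tfrac i2Z=i\delta\left(2(\ln\rho^2-1)\bar S+\frac{\kappa Z-\bar Z}{1+\kappa}\right)+o(\delta)
\]
uniformly, the right-hand side being evaluated on $w_0$. On $w_0$,
\[
\rho^2=|A|^2+\tfrac{11}{3}+2\Re\left(\tfrac43B^2e^{i\varphi}+\bar ABe^{2i\varphi}\right).
\]
By the Fej\'{e}r--Riesz factorization, this nonnegative trigonometric polynomial equals $\gamma|1+h_1e^{i\varphi}+h_2e^{2i\varphi}|^2$, where $1+h_1z+h_2z^2$ has no zero for $|z|<1$. Then
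\[
\langle\ln\rho^2\rangle=\ln\gamma,\qquad \langle e^{-i\varphi}\ln\rho^2\rangle=h_1.
\]
As $e^{-i\varphi/2}\bar S=\bar Ae^{i\varphi}+\bar Be^{-i\varphi}$, we get
\[
\mathcal{M}=2\pi\delta\Im\left(2\bar A\bar h_1+2\bar Bh_1+\tfrac43B\right)+o(\delta)=2\pi\delta\left(\tfrac43B_2-4B_1\Im h_1\right)+o(\delta).
\]

The geometric mean is superadditive. By Jensen's formula, those of $|S|^2$ and $P^2/3$ are $|A|^2$ and $4/3$. Hence
\begin{equation}
\gamma\ge|A|^2+\tfrac43. \label{gam}
\end{equation}
Comparing coefficients in the factorization gives $\gamma h_2=\bar AB$ and $\gamma h_1+\bar AB\bar h_1=\frac43B^2$. Therefore
\[
h_1=\frac43\,\frac{\gamma B^2-\bar A\bar B}{\gamma^2-|A|^2},\qquad \Im h_1=\frac83B_1B_2\frac{\gamma+1}{\gamma^2-|A|^2}.
\]
Using $8B_1^2=|A|^2-1$, we obtain the stated expansion with
\[
g_1=\frac{8\pi}{3}\,\frac{(\gamma+2)(\gamma-|A|^2-1)+3}{\gamma^2-|A|^2},
\]
which is positive by (\ref{gam}).
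\end{proof}

\subsection{Plane strain: the second order}

\begin{proof}[Proof of Proposition \ref{obs} for $\kappa=0$]
(i) \textit{Expansion of the system.} Let $X=v_1+it_1$. System (\ref{strain}) is equivalent to
\[
X'=\tfrac i2Z-\tfrac{3i}{2}X+i\delta(\bar X-\bar Z)+N,\qquad Z'=\tfrac i2Z-i\delta\bar Z+N,
\]
where $N=iX+(1-2\delta)\eta t_1-i(1+2\delta)\eta^{-1}v_1$. Put $\Lambda=\ln|X|^2-1$. For $X\neq0$, the relation $\ln\eta=2\delta\ln(\eta^{-1}v_1^2+\eta t_1^2)$ gives
\[
\ln\eta=2\delta(\Lambda+1)-4\delta^2(\Lambda+1)\frac{\Re X^2}{|X|^2}+O(\delta^3),
\]
and therefore
\[
N=2i\delta\Lambda\bar X-2i\delta^2(\Lambda+1)\left(\Lambda X+\bar X^2/X\right)+O(\delta^3).
\]

From now on $\Lambda$ is evaluated on $w_0$, for which
\[
X_0=Ae^{-3i\varphi/2}(1+z),\qquad Z_0=4Be^{i\varphi/2},\qquad z=\frac BAe^{2i\varphi},\qquad \mu:=|z|^2\in\left[\tfrac19,1\right].
\]
The frequencies of $\bar X_0$, $\bar Z_0$ and $M:=\Lambda\bar X_0$ belong to $\frac32+2\mathbb{Z}$. So the term of order $\delta$ in (\ref{M}) vanishes. Let $X_1,Z_1$ correspond to $w_1$, and set $V=X_1-M$. The variation of $\Lambda\bar X$ is $(\Lambda+1)\bar X_1+X_1\bar X_0/X_0$. Hence Lemma \ref{pert}(ii) gives
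\begin{equation}
\mathcal{M}=2\pi\delta^2\Im\left\langle e^{-i\varphi/2}\left(2(\Lambda+1)\bar V+2(V-\bar X_0)\frac{\bar X_0}{X_0}-\bar Z_1\right)\right\rangle+o(\delta^2). \label{M2}
\end{equation}

\noindent(ii) \textit{The first corrector.} Adding a linear solution to $w_1$ adds frequencies in $\frac12+2\mathbb{Z}$ to $X_1$ and $Z_1$, and does not change the mean in (\ref{M2}). So we may replace $w_1$ by the particular solution with frequencies $\nu\in\frac32+2\mathbb{Z}$. Its Fourier coefficients are determined by
\[
(\nu-\tfrac12)(Z_1)_\nu=2M_\nu-(\bar Z_0)_\nu,\qquad (\nu+\tfrac32)(X_1)_\nu=\nu(Z_1)_\nu+(\bar X_0)_\nu.
\]
It follows that $V_{3/2}=\bar A/3$, $V_{-1/2}=-\bar B$, and for the other frequencies
\[
V_\nu=-\frac{(\nu-\frac32)(\nu+\frac12)}{(\nu-\frac12)(\nu+\frac32)}M_\nu.
\]
Let $\ell=\ln|A|^2$. The following series converge in $L^2$, also for $\mu=1$:
\begin{gather*}
\Lambda+1=\ell-\sum_{k\ge1}\frac{(-z)^k+(-\bar z)^k}{k},\\
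M=\bar Ae^{3i\varphi/2}\Big(\ell-1+\mu+\ell\bar z+\sum_{k\ge1}\Big(\frac{\mu}{k+1}-\frac1k\Big)(-z)^k+\sum_{k\ge2}\frac{(-\bar z)^k}{k(k-1)}\Big).
\end{gather*}
Thus $(Z_1)_{-1/2}=(4-2\ell)\bar B$. With $c_k=4/((2k+1)(2k+3))$, we also get $V=\bar Ae^{3i\varphi/2}\mathcal{V}$, where
\[
\mathcal{V}=\frac13-\bar z+\sum_{k\ge1}(k+1-k\mu)c_k(-z)^k-\sum_{k\ge2}c_{k-2}(-\bar z)^k.
\]

\noindent(iii) \textit{The three means.} Define
\begin{equation}
\Theta=(1-\mu)\sum_{k\ge0}c_k\mu^k=\frac43-\sum_{k\ge1}\frac{16\mu^k}{(2k-1)(2k+1)(2k+3)}. \label{The}
\end{equation}
The term of frequency $2$ in $(\Lambda+1)\bar{\mathcal{V}}$ is $z$ times
\[
\frac13-\ell+\sum_{k\ge1}\Big(\frac{k+1-k\mu}{k+1}c_k-\frac{c_{k-1}}{k}\Big)\mu^k=\frac13-\ell+\sum_{k\ge1}(c_k-c_{k-1})\mu^k=\Theta-1-\ell.
\]
Next,
\[
\frac{\bar X_0}{X_0}=\frac{\bar A}{A}e^{3i\varphi}\Big(\bar z+\frac{1-\mu}{1+z}\Big),
\]
and the term of frequency $-4$ in $(\mathcal{V}-1-\bar z)\big(\bar z+\frac{1-\mu}{1+z}\big)$ is $-(2+\Theta)\bar z^2$. So the mean in (\ref{M2}) equals
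\[
2(\Theta-1-\ell)B-2(\Theta+2)\frac{\bar B^2}{A}-(4-2\ell)B=2(\Theta-3)B-2(\Theta+2)\frac{\bar B^2}{A}.
\]
Since $\Im(\bar B^2/A)=-B_2(1+\mu)/2$, we obtain the stated expansion with
\begin{equation}
g_0=2\pi\left(4-2\mu-(3+\mu)\Theta\right). \label{g0}
\end{equation}
Finally $\Theta\le\frac43-\frac{16}{15}\mu-\frac{16}{105}\mu^2$ by (\ref{The}). Hence
\[
\frac{g_0}{2\pi}\ge\frac{32}{21}\mu\left(\mu-\frac{7}{80}\right)>0,
\]
because $\mu\ge1/9$.
\end{proof}

\subsection{The two fields}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\delta$ be small.\medskip

$\bullet$ \textit{Even fields.} Let $w$ be even, with $|v(\pi)|=1$. The fields $w$ and $w^*$ have the same $v_1(\pi)$ and the same $t_2(0)$. The second component of (\ref{lip}) shows that they have the same $v_2(\pi)$. By Lemma \ref{pert}(i) they coincide, so $w$ is of mode I.

Then $t_1(0)=0$, and comparison with the linear solution gives $v_1(\pi)=O(\delta)$. Thus we can normalize the even fields by $v_2(\pi)=1$ and remain in a fixed compact set. For two such fields, the first component of (\ref{lip}) shows that $v_1(\pi)$ is the same. Hence they are equal.\medskip

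$\bullet$ \textit{Odd fields.} Normalize them by $|B|=1$ and $B_1\ge0$. Since $\mathcal{M}=0$, Proposition \ref{obs} shows that $B=e^{i\beta}$ with $\beta\to0$ uniformly as $\delta\to0$.

For $\beta=\delta=0$ the trajectory avoids $\mathcal{D}$, because $|A|>|B|$. So $\mathcal{M}$ is an analytic function of $(\beta,\delta)$ near $(0,0)$. By Proposition \ref{obs} it is divisible by $\delta$ for $\kappa=1/3$, and by $\delta^2$ for $\kappa=0$. At $\delta=0$ the quotient has a simple zero at $\beta=0$. By the implicit function theorem, $\mathcal{M}(\cdot,\delta)$ has exactly one zero near $0$ for small $\delta>0$. So there is at most one odd field.\medskip

Theorem \ref{T2} provides a field of each kind, and the proof is complete.
\end{proof}

\begin{remark}
\label{small}In plane strain the obstruction is of second order, and its coefficient is very small near mode II. Indeed $g_0/2\pi=2$ in mode I, where $\mu=1$. In mode II, $\mu=1/9$ and $\Theta=16-\frac{64}{3}\ln2$, so that (\ref{g0}) gives
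\[
\frac{g_0}{2\pi}=\frac{1792}{27}\ln2-46\cong0.0044.
\]
A numerical shooting method may therefore take the mixed profiles of this region for exact solutions.
\end{remark}

\begin{remark}
We expect that $n_0=\infty$ in Theorem \ref{T4}. For $n\ge n_0$, Theorem \ref{T3} leaves open the possibility of finitely many additional fields, pure or mixed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BuRi} B. Budiansky and J. R. Rice, \textit{Conservation laws and energy-release rates}, J. Appl. Mech. 40 (1973), 201--203.

\bibitem{Ha} P. Hartman, \textit{Ordinary differential equations}, Wiley, New York (1964).

\bibitem{Hu} J. W. Hutchinson, \textit{Singular behaviour at the end of a tensile crack in a hardening material}, J. Mech. Phys. Solids 16 (1968), 13--31.

\bibitem{HuSh} J. W. Hutchinson and C. F. Shih, \textit{Plastic analysis of mixed mode plane stress crack problems}, Recent Advances in Engineering Science 6 (1975).

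\bibitem{Ir} G. R. Irwin, \textit{Analysis of stresses and strains near the end of a crack traversing a plate}, J. Appl. Mech. 24 (1957), 361--364.

\bibitem{Kn} D. Knees, \textit{Global regularity of the elastic fields of a power-law model on Lipschitz domains}, Math. Methods Appl. Sci. 29 (2006), 1363--1391.

\bibitem{LoJo1} A. Loghin and P. F. Joseph, \textit{Mixed mode fracture in power law hardening materials near Mode I}, Int. J. Fract. 123 (2003), 81--106.

\bibitem{LoJo2} A. Loghin and P. F. Joseph, \textit{Mixed mode fracture in power law hardening materials for plane stress}, J. Mech. Phys. Solids 139 (2020), 103890.

\bibitem{Ri} J. R. Rice, \textit{A path independent integral and the approximate analysis of strain concentration by notches and cracks}, J. Appl. Mech. 35 (1968), 379--386.

\bibitem{RiRo} J. R. Rice and G. F. Rosengren, \textit{Plane strain deformation near a crack tip in a power-law hardening material}, J. Mech. Phys. Solids 16 (1968), 1--12.

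\bibitem{Sa} G. Savar\'{e}, \textit{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Sh} C. F. Shih, \textit{Small-scale yielding analysis of mixed mode plane-strain crack problems}, in Fracture Analysis, ASTM STP 560 (1974), 187--210.

\bibitem{St} L. Stepanova, \textit{Eigenspectra and orders of stress singularity at a mode I crack tip for a power-law medium}, C. R. M\'{e}canique 336 (2008), 232--237.

\bibitem{StYa} L. V. Stepanova and E. M. Yakovleva, \textit{Asymptotic stress field in the vicinity of a mixed-mode crack under plane stress conditions for a power-law hardening material}, J. Mech. Mater. Struct. 10 (2015), 367--393.

\bibitem{Wi} M. L. Williams, \textit{On the stress distribution at the base of a stationary crack}, J. Appl. Mech. 24 (1957), 109--114.

\end{thebibliography}

\end{document}
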